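\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title{Genuinely multipartite pseudo-telepathy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every $n\geq 3$, there is an $n$-player non-local game that can be won with certainty by measuring a GHZ state of $n$ qutrits, but not by using shared randomness and arbitrary no-signalling resources, each shared by at most $n-1$ players. The case $n=3$ answers a question of Brassard, Coiteux-Roy and Ligez. We obtain such a game for every state $\sum_i \lambda(i) e_i^{\otimes n}$ with $\max_i \lambda(i)^2<1/2$, and show that projective measurements on a GHZ state of qubits never suffice. In local dimension five, we exhibit an explicit game with quantum value $1$ whose value under $(n-1)$-partite resources is at most $1-1/(15n+404)$.
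\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

A non-local game exhibits \emph{pseudo-telepathy} if players who share entanglement can win it with certainty, while classical players cannot \cite{bbt}. Such a game rules out classical models on the sole basis of the events that quantum theory declares impossible. It need not rule out models built from stronger two-party resources. For instance, the three-player GHZ game can be won if just two of the players share a Popescu--Rohrlich (PR) box \cite{pr, bm}.

Two-party resources nevertheless do not account for all quantum correlations. Barrett and Pironio \cite{bp} found a five-party quantum correlation that cannot be simulated with PR boxes. Chao and Reichardt \cite{cr} gave $n$-player games in which a GHZ state outperforms no-signalling boxes shared by $n-1$ players at a time. Coiteux-Roy, Wolfe and Renou \cite{cwr1, cwr2} proved a separation of this kind for $(n-1)$-partite resources from any causal theory, allowing joint measurements and randomness shared by all players. The tests in \cite{cr, cwr1, cwr2} rest on Bell inequalities that quantum players do not win with certainty.

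Brassard, Coiteux-Roy and Ligez \cite{bcl} asked whether pseudo-telepathy can be genuinely multipartite in this sense. They constructed a five-player game that can be won with tripartite entanglement, but not with bipartite no-signalling resources and shared randomness, and left open whether three players suffice. Patra and Bierhorst \cite{pb} subsequently obtained an approximate solution: families of games that separate $n$-partite from $(n-1)$-partite resources, and whose quantum winning probabilities are arbitrarily close to $1$.

In this paper we solve the exact problem, for three players and for every larger number. We show that, for each $n\geq 3$, there is an $n$-player game that is won with certainty by projective measurements on a GHZ state of $n$ qutrits, while its value under $(n-1)$-partite resources and shared randomness is strictly less than $1$.

The starting point is an observation from \cite{cwr2, bcl}. If $n$ players who hold only $(n-1)$-partite resources always agree on an answer, then that answer is determined by their shared randomness. It therefore suffices to find a game with a perfect quantum strategy in which all players must agree on a certain answer, and in which no perfect no-signalling strategy makes that answer deterministic. The second requirement is the difficult one. The natural candidate based on the magic square can be won with one PR box \cite{bcl}, and a no-signalling adversary can predict the answers to a fixed question in a large class of two-player pseudo-telepathy games \cite{rlw}.

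We meet this requirement by having the third player steer the first two into a state that is \emph{not} maximally entangled. Suppose that the common answer is always $i$. The third player is asked a measurement, every outcome of which leaves the $i$-th Schmidt coefficient smaller than some other one. The zeros of the resulting two-party state force a chain of inequalities between the probabilities of individual answers, and these inequalities are incompatible with the normalisation of the probabilities in a single basis.

The paper is organised as follows. In Section \ref{s_setup} we specify the class of strategies to be excluded and the games to be used, and explain how perfect strategies pass from $n$ players to two. Section \ref{s_two} contains the two-player obstruction. In Section \ref{s_many} we prove the main result, Theorem \ref{th_main}, for all generalised GHZ states whose squared coefficients are less than $1/2$, and show that the case of qubits is different. Section \ref{s_explicit} is devoted to an explicit game with a quantitative bound.

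Several ingredients come from earlier work. Proposition \ref{p_infl} and Lemma \ref{l_agree} are the argument of \cite{cwr2}, an instance of the inflation technique \cite{wsf}; we include the short proofs. Conditioning a two-player test on the answers of the remaining players is the device used in \cite{cr, cwr1}. The chains in Section \ref{s_two} combine Hardy's ladder \cite{bbdh} with the descents in Piron's geometric lemma, familiar from elementary proofs of Gleason's theorem \cite{piron, ckm}. Our two-player games are inner product games in the sense of Lalonde \cite{lal}. The amplitudes $1$ and $\sqrt{2}$ and the vectors of the form $(e_0\pm v)/\sqrt{2}$, used in Section \ref{s_explicit}, also appear in a two-player game of Man\v{c}inska \cite{man}.

\smallskip

We close this section with some notation. We write $e_0,\dots,e_{d-1}$ for the standard basis of $\bb{C}^d$, and $u(i)$ for the $i$-th coordinate of a vector $u$. A \emph{measurement} on $\bb{C}^d$ is a finite family $M$ of non-zero vectors with $\sum_{u\in M}uu^*=I$. Orthonormal bases are the projective measurements of this form, and the standard basis is denoted by $Z$. Players $1$, $2$ and $3$ are called Alice, Bob and Charlie.


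\section{General setup}\label{s_setup}

\subsection{Correlations and networks}

Suppose that player $j$ has a finite set $X_j$ of questions, $j=1,\dots,n$, and that each question has a finite set of answers. A \emph{correlation} $p$ assigns to each $x\in X_1\times\cdots\times X_n$ a probability distribution $p(\cdot|x)$ on the tuples of answers. It is \emph{no-signalling} if the marginal distribution of the answers of any set of players depends only on the questions of those players. The no-signalling correlations form a compact convex set $\cl C_{\rm ns}$.

A \emph{game} $G$ specifies, for each $x$, a set of losing tuples of answers. We write $\ell_p(x)$ for the probability of this set under $p(\cdot|x)$, and call $p$ a \emph{perfect strategy} if $\ell_p(x)=0$ for all $x$. For a probability distribution $\pi$ on the tuples of questions and a set $\cl C$ of correlations, let
$$\omega_{\cl C}(G,\pi)=\sup_{p\in\cl C}\Big(1-\sum_x\pi(x)\ell_p(x)\Big).$$

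An \emph{$(n-1)$-partite network} consists of independent sources $S_1,\dots,S_n$, where $S_k$ sends a system to each player other than player $k$. Each player produces an answer from the question and the systems received. Any resource shared by fewer than $n$ players can be regarded as a part of one of the sources.

We do not specify the nature of the systems. As in \cite{cwr2, bcl}, we assume only that independent copies of the sources can be connected to the players in new ways, provided that no system is sent to two players, and that the following hold in all resulting networks:
\begin{itemize}
\item[(N1)] the answers are given by a no-signalling correlation;
\item[(N2)] the joint distribution of the answers of a set of players depends only on their questions and on the pattern in which these players are connected to copies of the sources;
\item[(N3)] two players with no common source answer independently.
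\end{itemize}
This covers quantum states with arbitrary local measurements, no-signalling boxes used adaptively, combinations of the two, and resources from any causal generalised probabilistic theory. A correlation is called \emph{$(n-1)$-partite} if it is an average of correlations of $(n-1)$-partite networks. The averaging represents randomness shared by all players.

We will use only one consequence of these assumptions.

\begin{definition}\label{d_chained}
A correlation $p\in\cl C_{\rm ns}$ is \emph{chained} if, for every tuple $x$ of questions, there is a probability distribution $q$ on the tuples of answers to $x$ such that
\begin{itemize}
\item[(i)] $q$ and $p(\cdot|x)$ have the same marginal on players $j$ and $j+1$, for each $j=1,\dots,n-1$;
\item[(ii)] the answers of players $1$ and $n$ are independent under $q$.
\end{itemize}
The convex hull of the chained correlations is denoted by $\cl C_{\rm ch}$.
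\end{definition}

\begin{proposition}\label{p_infl}
Let $n\geq 3$. The set $\cl C_{\rm ch}$ is compact and contains all $(n-1)$-partite correlations.
\end{proposition}

\begin{proof}
Conditions (i) and (ii) are closed, and $q$ ranges over a compact set. Thus the chained correlations form a compact set, and so does their convex hull. It now suffices to show that the correlation $p$ of an $(n-1)$-partite network is chained.

Take two copies $S_k$ and $S_k'$ of each source. Connect player $j$ to $S_k$ if $k>j$, and to $S_k'$ if $k<j$. Let $q$ be the distribution of the answers to $x$ in the new network. Players $j$ and $j+1$ use the same copy of the $k$-th source for every $k\notin\{j,j+1\}$. Each of the two remaining sources reaches only one of them, as in the original network. Hence (i) follows from (N2). Player $1$ uses only unprimed sources and player $n$ only primed ones, so (ii) follows from (N3).
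\end{proof}

\begin{lemma}\label{l_agree}
Let $p$ be chained, and let $x$ be a tuple of questions, all with the same set of answers. Let $\varepsilon$ be the probability under $p(\cdot|x)$ that the answers are not all equal. Then some answer is given by player $1$ with probability at least $1-(n-1)\varepsilon$.
\end{lemma}

\begin{proof}
Let $q$ be as in Definition \ref{d_chained}, and write $a_j$ for the answer of player $j$ and $p_j$ for its distribution under $p(\cdot|x)$. By (i),
$$q(a_1\neq a_n)\leq\sum_{j=1}^{n-1}q(a_j\neq a_{j+1})\leq (n-1)\varepsilon.$$
By (i) and (ii), $q(a_1=a_n)=\sum_i p_1(i)p_n(i)\leq\max_i p_1(i)$.
\end{proof}

\subsection{Diagonal games}

Let $\delta\in\bb{C}^d$, and let $\cl M_1,\dots,\cl M_n$ be finite sets of measurements on $\bb{C}^d$, each containing $Z$. In the game $G(\delta;\cl M_1,\dots,\cl M_n)$, player $j$ is asked a measurement $M_j\in\cl M_j$ and answers with a vector $u_j\in M_j$. The players lose precisely when
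\begin{equation}\label{eq_lose}
\sum_{i=0}^{d-1}\delta(i)\,u_1(i)\cdots u_n(i)=0.
\end{equation}
Multiplying $\delta$ by a non-zero scalar, or an answer vector by a phase, does not change the game. We say that an index $i$ is \emph{certain} for $p\in\cl C_{\rm ns}$ if Alice answers $e_i$ to the question $Z$ with probability $1$.

If $\lambda\in\bb{C}^d$ is a unit vector with positive entries, set
$$\psi_\lambda=\sum_{i=0}^{d-1}\lambda(i)\,e_i^{\otimes n}.$$
The \emph{GHZ state} is the one for which $\lambda$ is constant. If the players perform their measurements on $\psi_\lambda$, the probability of the answers $u_1,\dots,u_n$ is the squared modulus of the sum in (\ref{eq_lose}), with $\delta=\lambda$. Thus $G(\lambda;\cl M_1,\dots,\cl M_n)$ always has a perfect quantum strategy. On the tuple $(Z,\dots,Z)$, the players win this game exactly when their answers are all equal.

The next lemma turns strategies for $n$ players into strategies for two. Let $p\in\cl C_{\rm ns}$, fix questions $M_3,\dots,M_n$ and answers $\gamma=(c_3,\dots,c_n)$ to them, and set
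\begin{equation}\label{eq_cond}
\begin{aligned}
p_\gamma(u,v|M,M')&=p(u,v,c_3,\dots,c_n|M,M',M_3,\dots,M_n),\\
\delta_\gamma(i)&=\lambda(i)\,c_3(i)\cdots c_n(i).
\end{aligned}
\end{equation}
The total mass $m_\gamma$ of $p_\gamma(\cdot|M,M')$ is the probability of $\gamma$, and does not depend on $M$ or $M'$.

\begin{lemma}\label{l_cond}
Suppose that $m_\gamma>0$. The following hold:
\begin{itemize}
\item[(i)] $p_\gamma/m_\gamma$ is a two-player no-signalling correlation;
\item[(ii)] if $p$ is a perfect strategy for $G(\lambda;\cl M_1,\dots,\cl M_n)$, then $p_\gamma/m_\gamma$ is a perfect strategy for $G(\delta_\gamma;\cl M_1,\cl M_2)$;
\item[(iii)] if $i$ is certain for $p$, then it is certain for $p_\gamma/m_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Summing $p_\gamma(u,v|M,M')$ over $v$ gives a marginal of $p$ on the players other than Bob, which does not depend on $M'$. By symmetry, (i) follows. The pair $(u,v)$ loses the two-player game exactly when $(u,v,c_3,\dots,c_n)$ loses the $n$-player game, which gives (ii). For (iii), note that an event of probability $1$ retains this probability after conditioning.
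\end{proof}


\section{An obstruction for two players}\label{s_two}

In this section we show that an index which does not carry the largest coefficient cannot be certain, once suitable bases are included among the questions.

\begin{theorem}\label{th_two}
Let $\delta\in\bb{C}^d$ have at least three non-zero entries, and suppose that $0<|\delta(i)|<\max_k|\delta(k)|$. There exist finite sets $\cl A$ and $\cl B$ of orthonormal bases of $\bb{C}^d$, both containing $Z$, such that $i$ is not certain for any perfect no-signalling strategy for $G(\delta;\cl A,\cl B)$.
\end{theorem}

\begin{proof}
The phases of $\delta$ can be absorbed by applying a diagonal unitary to Bob's bases, and this preserves $Z$ up to phases. After permuting the coordinates and rescaling, we may thus assume that $i=0$ and
$$\delta(0)=1,\qquad \delta(1)=s>1,\qquad \delta(2)=t>0.$$
Let $S={\rm diag}(s,t)$, acting on $\bb{R}^2$. For $r=(r_1,r_2)\in\bb{R}^2$, write $[r]$ for the normalisation of $e_0+r_1e_1+r_2e_2$. Then
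\begin{equation}\label{eq_zero}
\mbox{the answers $[q]$ and $[r]$ lose}\quad\Longleftrightarrow\quad 1+\langle Sq,r\rangle=0.
\end{equation}

We will use two kinds of bases. For $r\neq 0$, let $r^*=-r/|r|^2$. The vectors $[r]$ and $[r^*]$ are orthogonal, and we complete them to an orthonormal basis $M(r)=M(r^*)$. Since $e_0$ lies in their span, all other vectors of $M(r)$ have zero $0$-th coordinate. Next, let
$$w_1=(-\sqrt{2},0),\qquad w_2=\big(1/\sqrt{2},\sqrt{3/2}\big),\qquad w_3=\big(1/\sqrt{2},-\sqrt{3/2}\big).$$
We have $\langle w_k,w_l\rangle=-1$ whenever $k\neq l$. Hence
$$N_\pm=\{[\pm w_1],[\pm w_2],[\pm w_3],e_3,\dots,e_{d-1}\}$$
are orthonormal bases.

\smallskip

\noindent{\it Step 1: the choice of questions.}
For non-zero $q,r\in\bb{R}^2$, write $q\to r$ if $\langle Sq,r\rangle=|r|^2$. Let $h=(1,0)$. The following are verified by substitution:
\begin{itemize}
\item[(a)] if $y>0$, then $yh\to syh$;
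\item[(b)] if $0<x\leq s^2y$, then $yh\to r\to xh$, where $r=\big(x/s,\sqrt{xy-x^2/s^2}\big)$;
\item[(c)] if $q_1>0$, then $xh\to q$, where $x=|q|^2/(sq_1)$.
\end{itemize}
Given $q$ with $q_1>0$, let $x$ be as in (c). Since $s>1$, there is $k\geq 1$ with $x\leq s^{2k+1}$. Applying (a) $2k-1$ times, and then (b) and (c), we obtain a chain
$$h\to\cdots\to s^{2k-1}h\to r\to xh\to q$$
with an even number of arrows. Changing all signs, we obtain such a chain from $-h$ to any $q$ with $q_1<0$.

Fix one of these chains for each of the six vectors $\pm S^{-1}w_k$, $k=1,2,3$, and let $R$ be the finite set of all vectors occurring in them. Set
$$\cl A=\cl B=\{Z,N_+,N_-\}\cup\{M(r):r\in R\}.$$

\smallskip

\noindent{\it Step 2: monotonicity along chains.}
Suppose that $p$ is a perfect no-signalling strategy for which $0$ is certain. The answer $e_0$ of one player loses against any answer $u$ of the other with $u(0)=0$. Hence Bob never gives such an answer. In particular, he answers $e_0$ to $Z$ with probability $1$, and so Alice never gives such an answer either. It follows that both players answer $M(r)$ with $[r]$ or $[r^*]$.

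For $r\in R$, let $f(r)$ (resp.\ $g(r)$) be the probability that Alice (resp.\ Bob) answers $[r]$ to $M(r)$. These numbers are well-defined because $p$ is no-signalling. Since $h^*=-h$, we have
\begin{equation}\label{eq_pair}
f(h)+f(-h)=1.
\end{equation}
Suppose that $q,r\in R$ and $q\to r$. Then $1+\langle Sq,r^*\rangle=0$. By (\ref{eq_zero}), on the questions $(M(q),M(r))$, Alice's answer $[q]$ forces Bob's answer $[r]$. Thus $f(q)\leq g(r)$ and, by symmetry, $g(q)\leq f(r)$. Since our chains have even length, for each $q$ of the form $\pm S^{-1}w_k$ we obtain
\begin{equation}\label{eq_mono}
f(q)\geq f(h)\ \mbox{ if } q_1>0,\qquad f(q)\geq f(-h)\ \mbox{ if } q_1<0.
\end{equation}

\smallskip

\noindent{\it Step 3: the contradiction.}
By (\ref{eq_zero}), the answers $[S^{-1}w_k]$ and $[w_l]$ lose whenever $k\neq l$. Therefore, on the questions $(M(S^{-1}w_k),N_+)$, Alice's answer $[S^{-1}w_k]$ forces Bob's answer $[w_k]$. The distribution of Bob's answer to $N_+$ does not depend on Alice's question, so
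$$\sum_{k=1}^3 f(S^{-1}w_k)\leq 1.$$
By (\ref{eq_mono}), this gives $2f(h)+f(-h)\leq 1$. The same argument with $N_-$ gives $f(h)+2f(-h)\leq 1$. Adding the two inequalities and using (\ref{eq_pair}), we arrive at $3\leq 2$.
\end{proof}


\section{Games with three or more players}\label{s_many}

For the GHZ state itself, no index satisfies the hypothesis of Theorem \ref{th_two}. The next lemma provides measurements for Charlie that make a prescribed index satisfy it, whatever the outcome.

\begin{lemma}\label{l_steer}
Let $\lambda\in\bb{C}^d$ be a unit vector with positive entries such that $\lambda(k)^2<1/2$ for all $k$. For each $i$, there is a measurement $C_i$ such that every $c\in C_i$ has only non-zero entries and satisfies
\begin{equation}\label{eq_nottop}
\lambda(i)|c(i)|<\max_k\lambda(k)|c(k)|.
\end{equation}
If $d=3$ and $\lambda$ is constant, then $C_i$ can be chosen to be an orthonormal basis.
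\end{lemma}

\begin{proof}
Note that $d\geq 3$. Choose $\eta>0$ such that
$$\frac{\lambda(i)^2}{1-\lambda(i)^2}<1-(d-2)\eta.$$
For $k\neq i$, define a vector $b_k$ with positive entries by
$$b_k(i)=\frac{\lambda(k)^2}{1-\lambda(i)^2},\qquad b_k(k)=1-(d-2)\eta,\qquad b_k(l)=\eta\ \mbox{ for } l\notin\{i,k\}.$$
Then $\sum_{k\neq i}b_k(l)=1$ for every $l$, and $\lambda(i)^2b_k(i)<\lambda(k)^2b_k(k)$. Let $\zeta$ be a primitive $d$-th root of unity, and let $C_i$ consist of the vectors
$$c_{k,m}(l)=\zeta^{ml}\sqrt{b_k(l)/d},\qquad k\neq i,\ \ m=0,\dots,d-1.$$
Since $\sum_m c_{k,m}c_{k,m}^*={\rm diag}(b_k)$, the family $C_i$ is a measurement, and it satisfies (\ref{eq_nottop}).

If $d=3$ and $\lambda$ is constant, let $C_0$ be the orthonormal basis
$$\tfrac{1}{\sqrt{3}}\big(1,\sqrt{2}\cos\theta,\sqrt{2}\sin\theta\big),\qquad \theta\in\{10^\circ,130^\circ,250^\circ\}.$$
None of these angles is a multiple of $45^\circ$. Thus all entries are non-zero and $\sqrt{2}\max\{|\cos\theta|,|\sin\theta|\}>1$. The bases $C_1$ and $C_2$ are obtained by permuting the coordinates cyclically.
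\end{proof}

\begin{theorem}\label{th_main}
Let $n\geq 3$, and let $\lambda\in\bb{C}^d$ be a unit vector with positive entries such that $\lambda(k)^2<1/2$ for all $k$. There exist finite sets $\cl M_1,\dots,\cl M_n$ of measurements for which the game $G=G(\lambda;\cl M_1,\dots,\cl M_n)$ has the following properties:
\begin{itemize}
\item[(i)] $G$ has a perfect quantum strategy that uses the state $\psi_\lambda$;
\item[(ii)] there is $\kappa<1$ such that, in every perfect no-signalling strategy for $G$, each of Alice's answers to $Z$ has probability at most $\kappa$;
\item[(iii)] if $\pi$ is the uniform distribution, then $\omega_{\cl C_{\rm ch}}(G,\pi)<1$. In particular, $G$ has no perfect $(n-1)$-partite strategy.
\end{itemize}
If $\psi_\lambda$ is the GHZ state of $n$ qutrits, all measurements can be chosen to be orthonormal bases.
\end{theorem}

\begin{proof}
Let $C_0,\dots,C_{d-1}$ be as in Lemma \ref{l_steer}, and let $F$ be the Fourier basis of $\bb{C}^d$. Set
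$$\cl M_3=\{Z,C_0,\dots,C_{d-1}\},\qquad \cl M_j=\{Z,F\},\quad 4\leq j\leq n.$$
Fix $i$, and let $\gamma$ be a tuple of answers of players $3,\dots,n$ to $(C_i,F,\dots,F)$. The entries of the vectors in $F$ all have the same modulus. By Lemma \ref{l_steer}, the vector $\delta_\gamma$ from (\ref{eq_cond}) therefore has $d\geq 3$ non-zero entries, and $|\delta_\gamma(i)|<\max_k|\delta_\gamma(k)|$. Let $\cl A_{i,\gamma}$ and $\cl B_{i,\gamma}$ be the sets that Theorem \ref{th_two} provides for $\delta_\gamma$ and $i$, and let
$$\cl M_1=\bigcup_{i,\gamma}\cl A_{i,\gamma},\qquad \cl M_2=\bigcup_{i,\gamma}\cl B_{i,\gamma}.$$
These sets are finite and consist of orthonormal bases. The last assertion of the theorem thus follows from that of Lemma \ref{l_steer}.

\smallskip

(i) This was noted in Section \ref{s_setup}.

\smallskip

(ii) Suppose that $p$ is a perfect no-signalling strategy for which $i$ is certain. Some tuple $\gamma$ of answers to $(C_i,F,\dots,F)$ has $m_\gamma>0$. By Lemma \ref{l_cond}, $p_\gamma/m_\gamma$ restricts to a perfect no-signalling strategy for $G(\delta_\gamma;\cl A_{i,\gamma},\cl B_{i,\gamma})$ for which $i$ is certain. This contradicts Theorem \ref{th_two}. Hence no index is certain for any perfect no-signalling strategy. These strategies form a compact set, and the existence of $\kappa$ follows.

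\smallskip

(iii) Suppose that $\cl C_{\rm ch}$ contains a perfect strategy, and write it as a convex combination, with positive weights, of chained correlations. Each of them is a perfect strategy; let $p$ be one. Under $p$, the answers to $(Z,\dots,Z)$ are all equal with probability $1$. By Lemma \ref{l_agree}, some index is certain for $p$, contradicting (ii). Both claims now follow from Proposition \ref{p_infl}.
\end{proof}

\begin{corollary}\label{c_three}
There is a three-player game that can be won with certainty by projective measurements on the state
$$\tfrac{1}{\sqrt{3}}\big(e_0^{\otimes 3}+e_1^{\otimes 3}+e_2^{\otimes 3}\big),$$
but cannot be won with certainty, or with probability arbitrarily close to $1$, using arbitrary bipartite no-signalling resources and tripartite shared randomness.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th_main} with $n=d=3$ and constant $\lambda$.
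\end{proof}

\begin{remark}\label{r_content}
\rm
Let $p$ be the quantum correlation in Theorem \ref{th_main} (i). Every correlation that occurs with positive weight in a convex decomposition of $p$ is a perfect strategy for $G$. By (iii), no such decomposition has an $(n-1)$-partite component, however small its weight. By (ii), an adversary who knows the component in a decomposition into no-signalling correlations can guess Alice's answer to $Z$ with probability at most $\kappa$.
\end{remark}

We next show that the local dimension three is optimal for projective measurements on states of the form $\psi_\lambda$.

\begin{proposition}\label{p_qubit}
Let $\lambda\in\bb{C}^2$ be a unit vector with positive entries, and let $\cl M_1,\dots,\cl M_n$ consist of orthonormal bases of $\bb{C}^2$. Then $G(\lambda;\cl M_1,\dots,\cl M_n)$ has a perfect strategy that uses only PR boxes shared by pairs of players.
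\end{proposition}

\begin{proof}
Assume, without loss of generality, that $\lambda(0)\geq\lambda(1)$. Call a basis \emph{balanced} if it has the form $\{(1,z)/\sqrt{2},(1,-z)/\sqrt{2}\}$ up to phases, where $|z|=1$. Every other basis contains a vector $u$ with $|u(0)|>|u(1)|$; a player who is asked such a basis answers with this vector. If at least one question is not balanced, the first term in (\ref{eq_lose}) is then larger in modulus than the second, and the players win.

Suppose that all questions are balanced, with parameters $z_1,\dots,z_n$, and that player $j$ answers $(1,(-1)^{a_j}z_j)/\sqrt{2}$. The players win if
$$\lambda(0)+(-1)^{a_1+\cdots+a_n}\lambda(1)z_1\cdots z_n\neq 0,$$
which holds for at least one value of the parity of $a_1+\cdots+a_n$. It thus suffices for the players to produce bits whose parity is a prescribed Boolean function of the questions. This can be done with PR boxes \cite{bp}. Indeed, such a function is a sum modulo $2$ of products of bits, each known to one player, and a bit held as a parity can be multiplied by a bit known to one player using one PR box between that player and each of the others.
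\end{proof}

We do not know whether the condition $\max_k\lambda(k)^2<1/2$ in Theorem \ref{th_main} is necessary when general measurements are allowed.


\section{An explicit game}\label{s_explicit}

The sizes of the games in Theorem \ref{th_main} depend on the lengths of the chains in Section \ref{s_two}. In this section we give a game in which the chains are short, and bound its value. Let $n\geq 3$ and $d=5$, let $\lambda$ be constant, and index the coordinates by $\bb{Z}_5$. Angles are measured in degrees.

For $i\in\bb{Z}_5$, let $T_i=\{(i,i+1,i+2),(i,i+3,i+4)\}$. For $\tau=(i,j,k)\in T_i$, set
\begin{align*}
u_\tau(\theta)&=\tfrac{1}{\sqrt{2}}\big(e_i+\cos\theta\,e_j+\sin\theta\,e_k\big),\\
w_\tau(\theta)&=\tfrac{1}{\sqrt{3}}\big(e_i+\sqrt{2}\cos\theta\,e_j+\sqrt{2}\sin\theta\,e_k\big).
\end{align*}
In addition to $Z$, we use the following measurements:
\begin{itemize}
\item $M_\tau(\theta)$ is an orthonormal basis containing $u_\tau(\theta)$ and $u_\tau(\theta+180)$, chosen to depend on $\theta$ only modulo $180$; its other three vectors have zero $i$-th coordinate;
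\item $N_\tau$ is the orthonormal basis consisting of $w_\tau(0)$, $w_\tau(120)$, $w_\tau(240)$ and the two vectors $e_l$ with $l\notin\{i,j,k\}$;
\item $C_i$ consists of the eight vectors $(e_i\pm\sqrt{2}e_j\pm\sqrt{2}e_k)/\sqrt{8}$, where $(i,j,k)\in T_i$ and the signs are independent;
\item $F$ consists of the $32$ vectors $(\pm1,\dots,\pm1)/\sqrt{32}$.
\end{itemize}
The families $C_i$ and $F$ are measurements, since the off-diagonal terms cancel in the sum over the signs and the diagonal terms add up to $1$. Let
$$\Theta=\{0,60,120\},\qquad \Theta'=\{30,90,150\},\qquad \Phi=\{15,45,75,105,135,165\}.$$

Give the tuple $z=(Z,\dots,Z)$ the weight $15n-6$. For each $i$ and each $\tau\in T_i$, give the tuple $(M,M',C_i,F,\dots,F)$ the weight $\nu_\tau(M,M')$ listed below; all other weights are zero.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|c}
$(M,M')$ & range & pairs & weight\\
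\hline
$(M_\tau(\theta),M_\tau(\varphi))$ & $\theta\in\Theta\cup\Theta'$, $\varphi\in\Phi$, & $20$ & $1$\\
 & $\theta+\varphi$ or $\theta-\varphi$ is $45$ modulo $90$ & & \\
$(M_\tau(\theta),N_\tau)$ & $\theta\in\Theta$ & $3$ & $2$\\
$(M_\tau(\theta),Z)$ & $\theta\in\Theta$ & $3$ & $2$\\
$(M_\tau(\theta),Z)$ & $\theta\in\Theta'$ & $3$ & $1$\\
$(Z,M_\tau(\varphi))$ & $\varphi\in\Phi$ & $6$ & $1$
\end{tabular}
\end{center}
Each of the ten triples $\tau$ contributes the weight $41$, so the total weight is $15n+404$. Let $\pi_n$ be the probability distribution proportional to the weights. It is supported on at most $351$ tuples, for every $n$. Let $G_n=G(\lambda;\cl M_1,\dots,\cl M_n)$, where $\cl M_j$ consists of the measurements that player $j$ is asked in these tuples. For a correlation $p$ and $\tau\in T_i$, write
$$L_\tau(p)=\sum_{M,M'}\nu_\tau(M,M')\,\ell_p(M,M',C_i,F,\dots,F).$$

\begin{lemma}\label{l_ineq}
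Let $p\in\cl C_{\rm ns}$ and $i\in\bb{Z}_5$, and let $a$ be the probability that Alice's answer to $Z$ differs from $e_i$. Then
$$1\leq 15a+9\ell_p(z)+\sum_{\tau\in T_i}L_\tau(p).$$
\end{lemma}

\begin{proof}
Fix a tuple $\gamma$ of answers of players $3,\dots,n$ to $(C_i,F,\dots,F)$, and let $\tau=(i,j,k)\in T_i$ be the support of Charlie's vector. We drop the subscript $\tau$ from vectors and bases. Until the last paragraph of the proof, all probabilities are taken with respect to the unnormalised family $p_\gamma$, whose mass is $m_\gamma$. We write $\ell_\gamma(M,M')$ for the losing probability under $p_\gamma$.

The vector $\delta_\gamma$ is a non-zero multiple of $e_i+\epsilon\sqrt{2}e_j+\epsilon'\sqrt{2}e_k$, for some signs $\epsilon$ and $\epsilon'$. For an angle $\theta$, define $\tilde\theta$ by $\cos\tilde\theta=\epsilon\cos\theta$ and $\sin\tilde\theta=\epsilon'\sin\theta$. Modulo $180$, the map $\theta\mapsto\tilde\theta$ is either the identity or the change of sign, so it permutes each of $\Theta$ and $\Theta'$. By (\ref{eq_lose}),
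\begin{align}
u(\tilde\theta)\mbox{ and }u(\varphi)\mbox{ lose}\quad&\Longleftrightarrow\quad 1+\sqrt{2}\cos(\theta-\varphi)=0,\label{eq_uu}\\
u(\tilde\theta)\mbox{ and }w(\varphi)\mbox{ lose}\quad&\Longleftrightarrow\quad 1+2\cos(\theta-\varphi)=0.\label{eq_uw}
\end{align}

Let $\theta$ range over the multiples of $30$, and $\varphi$ over the odd multiples of $15$. Let $\alpha(\theta)$ be the probability that Alice answers $u(\tilde\theta)$ to $M(\tilde\theta)$, and $\alpha_0(\theta)$ the probability that her answer to this question has zero $i$-th coordinate. Define $\beta(\varphi)$ and $\beta_0(\varphi)$ in the same way for Bob, using $u(\varphi)$ and $M(\varphi)$. Write $\ell(\theta,\varphi)=\ell_\gamma(M(\tilde\theta),M(\varphi))$. The answers in (\ref{eq_uu}) lose when $\theta-\varphi=\pm135$, and hence
\begin{align*}
\alpha(\theta)&\leq\beta(\theta-45)+\beta_0(\theta-45)+\ell(\theta,\theta-45),\\
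\beta(\varphi)&\leq\alpha(\varphi-45)+\alpha_0(\varphi-45)+\ell(\varphi-45,\varphi).
\end{align*}
Four alternating applications of these inequalities lead from $\alpha(\theta+180)$ to $\alpha(\theta)$. Since $m_\gamma=\alpha(\theta)+\alpha(\theta+180)+\alpha_0(\theta)$, we obtain
\begin{equation}\label{eq_square}
\begin{aligned}
m_\gamma\leq{}&2\alpha(\theta)+2\alpha_0(\theta)+\alpha_0(\theta+90)+\beta_0(\theta+45)+\beta_0(\theta+135)\\
&+\sum_{\theta'\in\{\theta,\theta+90\}}\ \sum_{\varphi\in\{\theta+45,\theta+135\}}\ell(\theta',\varphi).
\end{aligned}
\end{equation}

Now let $\theta\in\{0,120,240\}$. By (\ref{eq_uw}), and because $\delta_\gamma$ vanishes outside $\tau$, the answer $u(\tilde\theta)$ loses against every vector of $N$ other than $w(\theta)$. Thus $\alpha(\theta)$ is at most the probability that Bob answers $w(\theta)$ to $N$, plus $\ell_\gamma(M(\tilde\theta),N)$. It follows that
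\begin{equation}\label{eq_triple}
\alpha(0)+\alpha(120)+\alpha(240)\leq m_\gamma+\sum_{\theta\in\Theta}\ell_\gamma(M(\theta),N).
\end{equation}
Let $a_\gamma$ (resp.\ $b_\gamma$) be the probability that Alice's (resp.\ Bob's) answer to $Z$ differs from $e_i$. The vector $e_i$ loses against any vector with zero $i$-th coordinate, so
\begin{equation}\label{eq_flag}
\alpha_0(\theta)\leq b_\gamma+\ell_\gamma(M(\tilde\theta),Z),\qquad \beta_0(\varphi)\leq a_\gamma+\ell_\gamma(Z,M(\varphi)).
\end{equation}

Sum (\ref{eq_square}) over $\theta\in\{0,120,240\}$. Modulo $180$, the angle $\theta$ runs once through $\Theta$, the angle $\theta+90$ runs once through $\Theta'$, and the angles $\theta+45$ and $\theta+135$ together run once through $\Phi$. The twelve pairs of bases arising from the double sums are distinct, and belong to the twenty pairs in the first row of the table. Substituting (\ref{eq_triple}) and (\ref{eq_flag}), and subtracting $2m_\gamma$, we find that
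\begin{equation}\label{eq_gamma}
m_\gamma\leq 6a_\gamma+9b_\gamma+\sum_{M,M'}\nu_\tau(M,M')\,\ell_\gamma(M,M').
\end{equation}

Finally, sum (\ref{eq_gamma}) over all $\gamma$. We have $\sum_\gamma m_\gamma=1$ and $\sum_\gamma a_\gamma=a$. The sum $\sum_\gamma b_\gamma$ is the probability under $p$ that Bob's answer to $Z$ differs from $e_i$, and is therefore at most $a+\ell_p(z)$. For a fixed $\tau\in T_i$, the last terms in (\ref{eq_gamma}), summed over those $\gamma$ in which Charlie's vector has support $\tau$, amount to at most $L_\tau(p)$. The claim follows.
\end{proof}

\begin{theorem}\label{th_explicit}
Let $n\geq 3$. The following hold:
\begin{itemize}
\item[(i)] $G_n$ has a perfect quantum strategy that uses the GHZ state of local dimension five;
\item[(ii)] in every perfect no-signalling strategy for $G_n$, each of Alice's answers to $Z$ has probability at most $14/15$;
\item[(iii)] we have
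$$\omega_{\cl C_{\rm ch}}(G_n,\pi_n)\leq 1-\frac{1}{15n+404}.$$
\end{itemize}
In particular, three players with bipartite no-signalling resources and shared randomness win $G_3$ with probability at most $448/449$.
\end{theorem}

\begin{proof}
Part (i) was noted in Section \ref{s_setup}, and (ii) is immediate from Lemma \ref{l_ineq}.

(iii) Let $p$ be chained. By Lemma \ref{l_agree}, there is an index $i$ for which the number $a$ in Lemma \ref{l_ineq} is at most $(n-1)\ell_p(z)$. Adding the non-negative terms $L_\tau(p)$ for the remaining triples, we obtain
$$1\leq(15n-6)\,\ell_p(z)+\sum_{i\in\bb{Z}_5}\sum_{\tau\in T_i}L_\tau(p)=(15n+404)\sum_x\pi_n(x)\ell_p(x).$$
This inequality is linear in $p$, so it holds on all of $\cl C_{\rm ch}$. The last statement follows from Proposition \ref{p_infl}.
\end{proof}


\end{document}
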